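# Presentations of small tree-width and the pigeonhole conjectures for matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every transversal matroid $M$ has a presentation, computable in polynomial time, whose tree-width is polynomial in the decomposition-width of $M$. Hence counting monadic second-order model checking is fixed-parameter tractable on all transversal matroids with respect to decomposition-width, and on every pigeonhole class of transversal or cotransversal matroids with respect to branch-width. We also prove the three conjectures of Funk, Mayhew and Newman on pigeonhole classes.

## 1. Introduction

We follow Oxley [11] for matroid terminology. Write $\lambda(U)=r(U)+r(E-U)-r(E)$ for the connectivity function of a matroid $M$ on $E$. The logic CMSO has set variables, inclusion, an independence predicate and modular counting. In statements about width we assume $|E|\ge2$.

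The following definitions are from [5, 6]. For $X,X'\subseteq U\subseteq E$, write $X\sim_U X'$ if, for every $Z\subseteq E-U$, the set $X\cup Z$ is independent exactly when $X'\cup Z$ is. Let $c(U)$ be the number of classes of $\sim_U$.

A *decomposition* is a tree with leaf set $E$ whose other nodes have degree three. Each edge displays two complementary subsets of $E$. The *decomposition-width* $\operatorname{dw}(M)$ is the minimum, over decompositions, of the maximum of $c(U)$ over displayed sets $U$. Using $\lambda(U)+1$ in place of $c(U)$ gives the *branch-width*. A class of matroids is:

- *pigeonhole* if decomposition-width is bounded on it by a function of branch-width;
- *strongly pigeonhole* if $c(U)$ is bounded on it by a function of $\lambda(U)$;
- *efficiently pigeonhole* if there is a function $\pi$ such that, whenever $\lambda(U)\le k$, an equivalence relation refining $\sim_U$ and having at most $\pi(k)$ classes can be decided in time $\pi(k)|E|^{O(1)}$ from the description of $M$.

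Each of these properties implies the preceding one.

### Previous results

Hliněný [7] proved that CMSO model checking is fixed-parameter tractable (FPT) with respect to branch-width for matroids represented over a fixed finite field. Král' [9] treated matroids of bounded decomposition-width when a suitable decomposition is supplied; see also Strozecki [13]. Branch-decompositions can be found in FPT time (Korhonen and Oum [8]), but they need not witness small decomposition-width.

Funk, Mayhew and Newman extended Hliněný's theorem to efficiently pigeonhole classes [5]. Their main theorem in [6, Theorem 1.2] extends it to four classes: fundamental transversal, lattice path, bicircular, and $\Gamma$-gain-graphic matroids for a finite group $\Gamma$. The first three consist of transversal matroids, and each is handled by a different argument. They also showed that the class of all transversal matroids is not pigeonhole, and posed three conjectures.

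- **Conjecture 9.1.** Lattice path matroids are efficiently pigeonhole.
- **Conjecture 9.2.** Matroids that are both transversal and cotransversal are strongly pigeonhole.
- **Conjecture 9.3.** Bicircular matroids, and $\Gamma$-gain-graphic matroids for finite $\Gamma$, are efficiently pigeonhole.

They proved the second for fundamental transversal matroids and the third for 3-connected matroids. To my knowledge, these are the best previous results on these questions. On the tree-width of presentations, Lao [10, Theorem 6.1.20] characterises the transversal matroids presented by forests.

### New results

A *presentation* of a transversal matroid is a family $(A_i)_{i\in R}$ whose partial transversals are the independent sets. We identify it with its bipartite incidence graph $H$ on $E\sqcup R$. A *$U$-cut* of $H$ is a vertex set $S$ such that no component of $H-S$ meets both $U$ and $E-U$. The set $S$ may contain elements of $E$. Let $\kappa_H(U)$ be the minimum size of a $U$-cut, and put $h(s)=2^{s+2^s}$.

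**Theorem A.** From any presentation of a transversal matroid $M$, one can compute in polynomial time a presentation $H$ of $M$ such that
$$\kappa_H(U)\le 64\max\{c(U),c(E-U)\}^8\quad\text{for all }U\subseteq E,$$
and
$$\operatorname{tw}(H)\le192\operatorname{dw}(M)^8 .$$
Conversely, every presentation $H'$ of $M$ satisfies $c(U)\le h(\kappa_{H'}(U))$ and $\operatorname{dw}(M)\le h(\operatorname{tw}(H')+1)$.

**Theorem B.** Given a presentation of a transversal matroid $M$ and a CMSO sentence $\psi$, one can decide whether $M\models\psi$, and whether $M^*\models\psi$, in time
$$\operatorname{poly}(\text{input size})+f(\operatorname{dw}(M),|\psi|)\,|E|,$$
where $f$ is computable. No decomposition is needed as input. Consequently, CMSO model checking is FPT with respect to branch-width on **every** pigeonhole class of transversal matroids, and on the class of their duals.

The dependence on branch-width is computable whenever the bound in the pigeonhole property is. The dual of a pigeonhole class is pigeonhole [5, Corollary 5.3], so Theorem B covers all pigeonhole classes of cotransversal matroids.

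**Theorem C.** The following classes are efficiently pigeonhole:

1. every strongly pigeonhole class of transversal matroids;
2. the matroids that are both transversal and cotransversal;
3. the bicircular matroids;
4. the $\Gamma$-gain-graphic matroids, for each finite group $\Gamma$.

Matroids are given by presentations in (1)–(3) and by gain graphs in (4). In particular, Conjectures 9.1, 9.2 and 9.3 of [6] are true.

Class (2) contains all fundamental transversal and lattice path matroids. Thus these theorems extend the three transversal cases of [6, Theorem 1.2] to all pigeonhole classes of transversal matroids, and remove the connectivity hypothesis from the structural result behind the fourth case. Section 9 shows that branch-width cannot replace decomposition-width for all transversal matroids, unless P = NP.

## 2. The maximal presentation

This section collects classical facts, going back to Mason, Bondy and Ingleton, in the form we need. In Sections 2–7, $M$ is transversal and $N=M^*$. **Rank $\rho$, nullity $\nu(X)=|X|-\rho(X)$, closure and flats refer to $N$** unless stated otherwise. The matroids $M$ and $N$ have the same connectivity function.

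Given a presentation, form the $R\times E$ matrix with a separate indeterminate in position $(i,e)$ when $e\in A_i$, and zero otherwise. This *generic matrix* represents $M$. The rows covered by a maximum matching form a basis of its row space, so we may discard the other sets. We therefore assume that $|R|=r(M)$ and that the presentation has a transversal.

Let $a(Y)=|\{i:A_i\subseteq Y\}|$ and $A(I)=\bigcup_{i\in I}A_i$. The deficiency form of Hall's theorem gives
$$r_M(E-X)=\min_{I\subseteq R}\bigl(|R|-|I|+|A(I)-X|\bigr).$$
By duality,
$$\rho(X)=\min_{I\subseteq R}\bigl(|X\cup A(I)|-|I|\bigr)=\min_{Y\supseteq X}\bigl(|Y|-a(Y)\bigr).\tag{1}$$
A minimising $Y$ has $\rho(Y)\le |Y|-a(Y)=\rho(X)$, so it lies in $\operatorname{cl}(X)$. Hence
$$a(K)=\nu(K)\quad\text{for every flat }K.\tag{2}$$

Put $F_i=\operatorname{cl}(A_i)$. Replacing each $A_i$ by $F_i$ cannot increase $a$, and leaves it unchanged on flats. The last minimum in (1) is attained at $\operatorname{cl}(X)$, so it is unchanged. Thus $(F_i)$ also presents $M$, and (1) and (2) apply to it.

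For $Y\subseteq E$, let $\alpha(Y)=|\{i:F_i=Y\}|$; on flats this is Mason's $\alpha$-function. Let $\mathcal F=\{Y:\alpha(Y)>0\}$. Then
$$\sum_{F\subseteq K}\alpha(F)=\nu(K)\quad\text{for every flat }K.\tag{3}$$
Each $F\in\mathcal F$ is a cyclic flat. Indeed, if $x$ were a coloop of $N|F$, then $F-x$ would be a flat of the same nullity, contradicting (3).

**Lemma 1.** Let $K_1,\dots,K_m$ be flats with union $Y$. At most $\sum_j\rho(K_j)-\rho(Y)$ members of $\mathcal F$ are contained in $Y$ but in no $K_j$.

*Proof.* Let $I_j=\{i:F_i\subseteq K_j\}$, so $|K_j|-|I_j|=\rho(K_j)$. Put $Y_j=K_1\cup\dots\cup K_j$ and $J_j=I_1\cup\dots\cup I_j$. Since $(F_i)$ has a transversal, $|I_j\cap J_{j-1}|\le|K_j\cap Y_{j-1}|$. Therefore
$$|Y_j|-|J_j|\le |Y_{j-1}|-|J_{j-1}|+\rho(K_j).$$
If $d$ is the number to be bounded, (1) gives $\rho(Y)\le|Y|-|J_m|-d\le\sum_j\rho(K_j)-d$. ∎

## 3. The greedy presentation

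Fix any linear order on $E$. The *greedy basis* of a matroid on a subset of $E$ consists of the elements not spanned by earlier elements. Let $g(P)$ be the greedy basis of $N|P$.

For $F\in\mathcal F$, let $N_F$ be the dual of the transversal matroid on $F$ presented by $(F_i:F_i\subsetneq F)$. Let $D_F$ be the greedy basis of $N_F$. By (3), this subfamily has $\nu(F)-\alpha(F)$ members, so
$$|D_F|=\rho(F)+\alpha(F).$$
Let $B_F$ consist of the first $\rho(F)$ elements of $D_F$. The **greedy presentation** $H$ is obtained by replacing, for every $F\in\mathcal F$, the $\alpha(F)$ copies of $F$ by the sets
$$A_{F,e}=B_F\cup\{e\}\qquad(e\in D_F-B_F).$$
It can be constructed with polynomially many bipartite matching computations.

**Lemma 2.** $H$ presents $M$.

*Proof.* Since $A_{F,e}\subseteq F$, every partial transversal of $H$ is independent in $M$.

For the converse, take the generic matrix of $(F_i)$. Let $L_F$ be the span of the rows with $F_i\subseteq F$, and $L_F^-$ the span of those with $F_i\subsetneq F$. The set $F-D_F$ is a transversal of $(F_i:F_i\subsetneq F)$. Hence $F-B_F$ is a transversal of $(F_i:F_i\subseteq F)$. The corresponding square submatrices are nonsingular. So the projections of $L_F^-$ to the coordinates $F-D_F$, and of $L_F$ to the coordinates $F-B_F$, are isomorphisms.

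For $e\in D_F-B_F$, let $v_{F,e}\in L_F$ project to the unit vector at $e$. Its support lies in $A_{F,e}$. These $\alpha(F)$ vectors are independent and vanish on $F-D_F$, so they span a complement of $L_F^-$ in $L_F$. By induction on $|F|$, all the vectors $v_{F,e}$ together span the row space.

Thus the matrix with rows $v_{F,e}$ represents $M$. An independent set $X$ is the column set of a nonsingular square submatrix. A nonzero term of its determinant matches $X$ into the sets $A_{F,e}$. ∎

**Lemma 3.** Let $F\in\mathcal F$.

(a) If $P\subseteq F$ and $\operatorname{cl}(P)\ne F$, then $D_F\cap P\subseteq g(P)$.

(b) $N|D_F$ is uniform of rank $\rho(F)$.

*Proof.* Let $\rho_F$ be the rank function of $N_F$. Applying (1) to $N_F$ gives $\rho_F\ge\rho$ on subsets of $F$. Suppose that $K=\operatorname{cl}(X)\subsetneq F$. Every $F_i\subseteq K$ belongs to the family defining $N_F$, so $\rho_F(X)\le|K|-\nu(K)=\rho(X)$. Thus $\rho_F$ and $\rho$ agree on subsets that do not span $F$ in $N$.

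In (a), it follows that $N_F|P=N|P$. An element of $P-g(P)$ is then spanned in $N_F$ by earlier elements, so it is not in $D_F$.

In (b), a set $X\subseteq D_F$ either spans $F$ in $N$ or has $\rho(X)=\rho_F(X)=|X|$. Hence $\rho(X)=\min\{|X|,\rho(F)\}$. ∎

## 4. Cuts in the greedy presentation

Fix a partition $(U,V)$ of $E$, and put $k=\lambda(U)$ and $W=\operatorname{cl}(U)\cap\operatorname{cl}(V)$. Submodularity gives $\rho(W)\le k$. By Lemma 1,
$$\text{all but at most $k$ members of $\mathcal F$ lie in $\operatorname{cl}(U)$ or in $\operatorname{cl}(V)$.}\tag{4}$$

The *trace graph* is the bipartite graph whose left vertices are the subsets of $U$ and whose right vertices are the subsets of $V$. Each $F\in\mathcal F$ is an edge joining $F\cap U$ to $F\cap V$. Let $\tau$ be its maximum matching size.

**Lemma 4.** A vertex $P$ of the trace graph with $\rho(P)>k$ has degree at most $2k+1$.

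*Proof.* By symmetry, assume $P\subseteq U$. Consider the $F\in\mathcal F$ with $F\cap U=P$. Since $P\not\subseteq W$, none lies in $\operatorname{cl}(V)$. By (4), all but at most $k$ lie in $\operatorname{cl}(U)$, and hence in $\operatorname{cl}(P)\cup W$.

None of these lies in $W$. At most one lies in $\operatorname{cl}(P)$, since it must equal $\operatorname{cl}(P)$. By Lemma 1, the others number at most $\rho(P)+\rho(W)-\rho(P\cup W)\le k$. ∎

**Proposition 5.** The greedy presentation satisfies $\kappa_H(U)\le k(2k+1)\tau$.

*Proof.* Say that $S\subseteq V(H)$ *handles* $F$ if no vertex $A_{F,e}$ outside $S$ has neighbours in both $U-S$ and $V-S$. This property passes to supersets of $S$. A set handling every $F\in\mathcal F$ is a $U$-cut.

Connectivity does not increase under restriction, so Lemma 3(b) gives
$$k\ge\lambda_{N|D_F}(D_F\cap U)=\min\{\rho(F),\ \alpha(F),\ |D_F\cap U|,\ |D_F\cap V|\}.$$
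Each of the four sets $B_F$, $\{A_{F,e}:e\in D_F-B_F\}$, $D_F\cap U$ and $D_F\cap V$ handles $F$. Thus $F$ is handled by a set $S_F$ of size at most $k$.

By Kőnig's theorem, the trace graph has a vertex cover of size $\tau$. It suffices to handle all edges at each vertex $P$ of this cover using at most $k(2k+1)$ vertices of $H$. By symmetry, let $P$ be a left vertex.

If $\rho(P)>k$, take the union of the sets $S_F$ over the at most $2k+1$ edges $F$ at $P$.

If $\rho(P)\le k$, take $g(P)$, together with $S_{\operatorname{cl}(P)}$ if $\operatorname{cl}(P)\in\mathcal F$. This uses at most $2k\le k(2k+1)$ vertices. Every edge $F\neq\operatorname{cl}(P)$ at $P$ is handled, because $D_F\cap U=D_F\cap P\subseteq g(P)$ by Lemma 3(a). ∎

## 5. Matchings in the trace graph

Let $q=\max\{c(U),c(V)\}$, where classes are counted in $M$. We show that the trace graph is the support of a matrix of low rank. We then show that a large matching would yield a large induced matching, which low rank forbids.

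**Lemma 6.** We have $k+1\le q$. The real matrix $\bigl(\alpha(P\cup Q)\bigr)_{P\subseteq U,\,Q\subseteq V}$ has rank at most $q^2(q+1)$.

*Proof.* Define the *type* of $P\subseteq U$ to be the matroid $s(P)=(N/P)|V$. Define the type of $Q\subseteq V$ to be $t(Q)=(N/Q)|U$.

The dual of $s(P)$ is $(M/(U-P))|V$. If $I$ is a basis of $M|(U-P)$, the independent sets of this dual are the sets $Z\subseteq V$ with $I\cup Z$ independent in $M$. So $s(P)$ is determined by the $\sim_U$-class of $I$. By this and symmetry, there are at most $q$ types on each side.

As $P$ grows one element at a time from $\emptyset$ to $U$, the rank of $s(P)$ falls from $\rho(V)$ to $\rho(V)-k$ in steps of at most one. Thus $k+1\le q$.

We have $\nu(P\cup Q)=\nu(P)+\nu_{s(P)}(Q)$, where the last term is nullity in $s(P)$. So $\nu(P\cup Q)$ is a sum of $q+1$ products of a function of $P$ and a function of $Q$. Define
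$$\beta(X)=\sum_{Y\subseteq X}(-1)^{|X-Y|}\nu(Y).$$
This transform acts separately on the two factors of each product. Hence there are real functions $x_j,y_j$ with
$$\beta(P\cup Q)=\sum_{j=0}^{q}x_j(P)\,y_j(Q).$$

We claim that, for every $Y\subseteq E$,
$$\alpha(Y)=\sum_{X:\ \operatorname{cl}(X)=Y}\beta(X).\tag{5}$$
Both sides vanish unless $Y$ is a flat. Summing the right side over the flats contained in a flat $K$ gives $\sum_{X\subseteq K}\beta(X)=\nu(K)$, by Möbius inversion. By (3), the left side has the same sum. So (5) follows by induction on $|Y|$.

Finally, for $P'\subseteq U$ and $Q'\subseteq V$,
$$\operatorname{cl}(P'\cup Q')=\operatorname{cl}_{t(Q')}(P')\ \cup\ \operatorname{cl}_{s(P')}(Q').$$
Grouping the terms of (5) by the two types gives
$$\alpha(P\cup Q)=\sum_{s,t,j}\Biggl(\sum_{\substack{P':\ s(P')=s\\ \operatorname{cl}_t(P')=P}}x_j(P')\Biggr)\Biggl(\sum_{\substack{Q':\ t(Q')=t\\ \operatorname{cl}_s(Q')=Q}}y_j(Q')\Biggr).$$
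This is a sum of at most $q^2(q+1)$ matrices of rank at most one. ∎

**Proposition 7.** $\tau\le32q^6$.

*Proof.* Classify the edges $P\cup Q$ of a maximum matching by the pair
$$\bigl(\min\{\rho(P),k+1\},\ \min\{\rho(Q),k+1\}\bigr).$$
Some class $P_1\cup Q_1,\dots,P_m\cup Q_m$ has $m\ge\tau/(k+2)^2$. The matrix $C=(\alpha(P_i\cup Q_j))_{i,j\le m}$ has nonzero diagonal entries. We claim that it has at most $(2k+2)m$ nonzero entries.

If the $P_i$ or the $Q_j$ have rank greater than $k$, this follows from Lemma 4. Otherwise the $P_i$ have a common rank at most $k$, and so do the $Q_j$. Apply Lemma 1 to the $2m$ flats $\operatorname{cl}(P_i)$ and $\operatorname{cl}(Q_j)$. At most $2km$ of the sets $P_i\cup Q_j\in\mathcal F$ lie in none of these flats.

If $F=P_i\cup Q_j\in\mathcal F$ lies in $\operatorname{cl}(P_l)$, then $\rho(F)\ge\rho(P_i)=\rho(P_l)$, so $F=\operatorname{cl}(P_l)$. The same argument applies to $\operatorname{cl}(Q_l)$. This accounts for at most $2m$ further sets and proves the claim.

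Join distinct $i,j\le m$ when $C_{ij}\ne0$ or $C_{ji}\ne0$. This graph has at most $(2k+1)m$ edges. By Turán's theorem, it has a stable set of size at least $m/(4k+3)$. That set indexes a nonsingular diagonal submatrix of $C$. Lemma 6 now gives
$$\tau\le(k+2)^2(4k+3)\,q^2(q+1)\le4q^3(q+1)^3\le32q^6.\qquad∎$$

## 6. Proofs of Theorems A, B and C(1)

The next lemma uses matching signatures, in the spirit of [6, Section 6].

**Lemma 8.** Let $S$ be a $U$-cut of size $s$ in any presentation $H'$ of $M$. Some equivalence relation refining $\sim_U$ has at most $h(s)$ classes and, given $S$, can be decided in time $2^s|V(H')|^{O(1)}$.

*Proof.* Let $L$ be the union of the vertex sets of the components of $H'-S$ that meet $U$. Let $H_1$ be the spanning subgraph formed by the edges with an end in $L$, and let $H_2$ be formed by the remaining edges. Only vertices of $S$ can meet edges of both subgraphs.

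For $X\subseteq U$, let $\mathcal T(X)$ consist of the sets $T\subseteq S$ for which some matching of $H_1$ covers $X-S$ and covers exactly $T$ within $S$. For $Z\subseteq E-U$, the set $X\cup Z$ is independent exactly when some matching of $H'$ covers it. This holds exactly when, for some $T\in\mathcal T(X)$, a matching of $H_2$ avoids $T$ and covers $(Z\cup(X\cap S))-T$.

So equality of the signatures $(X\cap S,\mathcal T(X))$ refines $\sim_U$. There are at most $h(s)$ signatures. Finally, $T\in\mathcal T(X)$ exactly when $H_1-(S-T)$ has a matching covering $(X-S)\cup T$. Weighted bipartite matching decides this in polynomial time. ∎

**Lemma 9.** Let $s\ge1$. If every set $U$ displayed by some decomposition has $\kappa_H(U)\le s$, then $\operatorname{tw}(H)\le3s$.

*Proof.* Suppose that $\operatorname{tw}(H)\ge3s+1$. By Seymour and Thomas [12], $H$ has a haven of order $3s+2$. This assigns to each vertex set $X$ with $|X|\le3s+1$ a component $\eta(X)$ of $H-X$, with $\eta(Y)\subseteq\eta(X)$ whenever $X\subseteq Y$.

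If $|X|\le3s$, then $\eta(X)$ is not a single vertex $v$, since it contains $\eta(X\cup\{v\})$. So it contains an edge, and hence an element of $E$.

For each edge $e$ of the decomposition, choose a corresponding cut $S_e$ of size at most $s$. Orient $e$ towards the side containing $\eta(S_e)\cap E$. The oriented tree has a sink.

If the sink has three edges $e_1,e_2,e_3$, then an element of $E$ in $\eta(S_{e_1}\cup S_{e_2}\cup S_{e_3})$ lies in none of the three branches at the sink, which is impossible. If the sink is a leaf $x$ with edge $e$, then $\eta(S_e)\cap E=\{x\}$. In that case $\eta(S_e\cup\{x\})$ contains no element of $E$, which is again impossible. ∎

**Proof of Theorem A.** Let $H$ be the greedy presentation. Propositions 5 and 7, with $k<q$, give
$$\kappa_H(U)\le2q^2\cdot32q^6=64q^8.$$
Apply Lemma 9 to a decomposition witnessing $\operatorname{dw}(M)$ to obtain the tree-width bound.

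The converse bound on $c(U)$ is Lemma 8. For the last bound, take an optimal tree-decomposition of $H'$. By duplicating bags, arrange that its tree has maximum degree at most three and that each $x\in E$ has its own leaf whose bag contains $x$. Take the minimal subtree containing these leaves and suppress nodes of degree two. For each set $U$ displayed by the resulting decomposition, some bag is a $U$-cut. Now apply Lemma 8. ∎

**Proof of Theorem B.** Compute $H$, which has at most $2|E|$ vertices, and mark the vertices in $E$. Translate $\psi$ into a sentence about this marked graph by restricting its variables to subsets of $E$ and replacing "$X$ is independent" by "some matching covers $X$". The result is a counting monadic second-order sentence with quantification over edge sets. For $M^*$, use instead "$X$ is disjoint from a maximal independent set of $M$".

By the theorems of Bodlaender [1] and Courcelle [4], such a sentence can be decided in time $|V(H)|$ times a computable function of the sentence and $\operatorname{tw}(H)$. Theorem A gives the stated running time. On a pigeonhole class, $\operatorname{dw}(M)$ is bounded by a function of the branch-width of $M$, which equals that of $M^*$. ∎

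**Proof of Theorem C(1).** On a strongly pigeonhole class, Theorem A bounds $\kappa_H(U)$ by a function of $\lambda(U)$. Compute $H$ and a minimum $U$-cut by fixed deterministic polynomial-time algorithms, using network flow for the cut. Then apply Lemma 8. ∎

## 7. Proofs of Theorem C(2) and C(3)

Keep the notation of Section 4, and let
$$w=|\{F\cap W:F\in\mathcal F\}|.$$
If $F\subseteq\operatorname{cl}(U)$, then $F\cap V=(F\cap W)\cap V$. So $w$ vertices cover all these edges of the trace graph. The same holds with $U$ and $V$ exchanged. By (4), $\tau\le k+2w$, and Proposition 5 gives
$$\kappa_H(U)\le k(2k+1)(k+2w).\tag{6}$$
As in the proof of C(1), it suffices to bound $w$ in terms of $k$. Recall that $\rho(W)\le k$.

**Proof of Theorem C(2).** We show that $w\le2^k$ when $N$ is also transversal.

Take a presentation of $N$ with $\rho(E)$ sets; the algorithm does not need to know it. Let $n(Y)$ be the set of indices of its sets that meet $Y$. If $Y$ is a union of circuits of $N$, then $E-Y$ is a flat of $M$ of nullity $\rho(E)-\rho(Y)$. Applying (2) with $M$ and $N$ exchanged gives $|n(Y)|=\rho(Y)$.

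It follows that every cyclic flat $F$ of $N$ satisfies
$$F=\{e:n(\{e\})\subseteq n(F)\}.$$
Indeed, any $e$ on the right has $\rho(F\cup\{e\})\le|n(F)|=\rho(F)$.

Let $W_0$ be the union of the circuits of $N|W$. For $F\in\mathcal F$, the set $F\cap W$ is determined by $n(F)\cap n(W_0)$ and $F\cap(W-W_0)$. Since
$$|n(W_0)|+|W-W_0|=\rho(W_0)+|W-W_0|=\rho(W)\le k,$$
we obtain $w\le2^k$. ∎

This proves Conjecture 9.2. Lattice path matroids are transversal and closed under duality, and an interval presentation can be read directly from the two bounding paths [2]. So Conjecture 9.1 follows too.

**Proof of Theorem C(3).** As in [6], a bicircular matroid is a matroid $B(G)$ together with any number of matroid loops. The circuits of $B(G)$ are the minimal connected edge sets containing more than one cycle. The sets of edges incident with the vertices of $G$ form a presentation. The class is minor-closed [6, Section 8]. We show that $w\le8^k$.

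The matroid $(N|W)^*=M/(E-W)$ is bicircular and has corank at most $k$. Delete its coloops, and write the result as $B(G)$ together with $\ell$ matroid loops, where $G$ has no isolated vertices. Every edge of $G$ lies in a circuit of $B(G)$. So $G$ has minimum degree at least two, each component has a vertex of degree at least three, and
$$|E(G)|-|V(G)|\le k-\ell.$$

The two edges at a vertex of degree two are in series. Suppressing all such vertices preserves $|E(G)|-|V(G)|$ and leaves minimum degree at least three. At most $3(k-\ell)$ edges remain. Counting also the $\ell$ matroid loops, we see that the non-loop elements of $N|W$ form at most $3k$ parallel classes.

Each $F\cap W$ is a flat of $N|W$, so it consists of all the loops and a union of parallel classes. Hence $w\le2^{3k}$. ∎

## 8. Proof of Theorem C(4)

A $\Gamma$-gain graph $G$ assigns an element of $\Gamma$ to each oriented edge, with reversal corresponding to inversion. A cycle is *balanced* if the product of its gains is the identity. A subgraph is balanced if all its cycles are. In a balanced subgraph, all paths from one given vertex to another have the same gain.

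We use the following facts from Zaslavsky [14]. The frame matroid $M(G)$ has rank function
$$r(Y)=|V(G)|-b(Y),\tag{7}$$
where $b(Y)$ counts the balanced components of $(V(G),Y)$, including isolated vertices. Deleting an edge, or contracting a non-loop edge of identity gain, performs the same operation on the matroid. Formula (7) still defines a matroid if we add loops declared to be unbalanced.

Let $M=M(G)$, let $(U,V)$ partition $E$, and put $k=\lambda(U)$. Arbitrarily many vertices may meet both $U$ and $V$, which is the obstacle noted in [6, Section 8]. We first reduce to $2k$ distinguished vertices.

**Splitting vertices.** Split each vertex meeting both $U$ and $V$ into two, one receiving its edges in $U$ and the other its edges in $V$. Join the two copies by a new edge of identity gain. The new edges form a matching $J$, so $J$ is independent in the resulting frame matroid $M^+$. Moreover,
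$$M^+/J=M,\qquad M^+|E=(M|U)\oplus(M|V).$$
Thus $M^+$ has rank $r(M)+|J|$, and $E$ has rank $r(M)+k$ in it.

Extend a basis of $M^+|E$ to a basis of $M^+$ by a set $J_1\subseteq J$. Then $J_0=J-J_1$ has $k$ edges. Contract $J_1$ to obtain a gain graph $G'$. This does not change the restriction of the matroid to $E$. Call the $2k$ ends of the edges of $J_0$ *terminals*.

Add to $G'$ a set $D$ of test edges: an unbalanced loop at each terminal, and an edge of every gain between each two distinct terminals. Let $L$ be the resulting frame matroid. Then $J_0$ is independent in $L$, and
$$L|E=(M|U)\oplus(M|V),\qquad (L/J_0)|E=M.\tag{8}$$

**Patterns.** For $Y\subseteq E$, put $\sigma(Y)=\operatorname{cl}_L(Y)\cap D$. The *pattern* of $Y$ records:

- which terminals lie in unbalanced components of $(V(G'),Y)$;
- which pairs of the other terminals share a component, and the path gain between each such pair.

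By (7), a test edge belongs to $\sigma(Y)$ exactly when either all its ends lie in unbalanced components, or it is a non-loop edge within a balanced component whose gain equals the corresponding path gain. So $\sigma(Y)$ and the pattern of $Y$ determine each other.

A pattern is specified by giving, for each terminal, either the mark "unbalanced" or the first terminal of its component and the gain to it. Hence there are at most $(2k|\Gamma|+1)^{2k}$ patterns.

The pattern also determines
$$r_L(Y\cup J_0)-r_L(Y)=b(Y)-b(Y\cup J_0).\tag{9}$$
Indeed, the right side is unchanged if we discard components without terminals, replace each remaining balanced component by a tree on its terminals with the same path gains, and replace each remaining unbalanced component by an unbalanced loop at each of its terminals.

**The equivalence relation.** Let $X\subseteq U$ and $Z\subseteq V$. We claim that
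$$\sigma(X\cup Z)=\sigma(X\cup V)\cap\sigma(U\cup Z).\tag{10}$$
The left side is contained in the right by monotonicity. If $d$ lies in the right side, submodularity and the direct sum in (8) give
$$r_L(X\cup Z\cup\{d\})\le r_L(X\cup V)+r_L(U\cup Z)-r_L(E)=r_L(X\cup Z).$$
This proves (10).

By (8), $X\cup Z$ is independent in $M$ exactly when $X$ and $Z$ are independent in $M$ and the quantity (9) equals $k$ for $Y=X\cup Z$.

Declare $X\approx X'$ if both sets are dependent in $M$, or both are independent and $\sigma(X\cup V)=\sigma(X'\cup V)$. By (10), this relation refines $\sim_U$. It has at most
$$1+(2k|\Gamma|+1)^{2k}$$
classes. With $J_1$ chosen deterministically, it is decidable in polynomial time. This proves C(4) and, together with C(3), Conjecture 9.3. ∎

## 9. Branch-width alone is insufficient

We use the rank-three encoding of graphs from [6, Section 4].

**Proposition 10.** There is a fixed monadic second-order sentence that is NP-hard to test on presented transversal matroids of branch-width at most four.

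*Proof.* Let $G$ be a simple graph with $n\ge4$ vertices and minimum degree at least two. Deciding 3-colourability is NP-hard [3], and remains so for such graphs, since vertices of degree at most one can be deleted.

On $E=V(G)\cup E(G)$, present $M$ by the triples $\{u,uv,v\}$ for $uv\in E(G)$, together with $n-3$ copies of $E$. This family has a transversal. So $M^*$ has rank three, and $M$ has branch-width at most four.

For $Y\ne E$, the quantity $|Y|-a(Y)$ counts the vertices in $Y$ and the edges in $Y$ with an end outside $Y$. If it is at most two and less than $|Y|$, then $Y$ is one of the triples. By (1), these triples are exactly the three-element cocircuits of $M$.

The vertices of $G$ are therefore the elements in at least two such cocircuits. Two distinct vertices are adjacent exactly when they lie in a common one. Both conditions are expressible in monadic second-order logic, and hence so is 3-colourability of $G$. ∎
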